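\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A short proof of the Ferber--Krivelevich theorem\\ on rainbow Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is \emph{rainbow} if no two of its edges
share a color. Ferber and Krivelevich proved that if the edges of the random
graph $\mathcal G(n,p)$ with $p=\frac{\log n+\log\log n+\omega(1)}{n}$ are
colored at random with $(1+\eps)n$ colors, then a rainbow Hamilton cycle exists
with high probability. We give a short proof of this theorem. Apart from
elementary probability estimates, it uses only Hall's marriage theorem and
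P\'osa's rotation lemma.
\end{abstract}

\section{Introduction}

The randomly colored random graph $\mathcal G_c(n,p)$ has vertex set $V=[n]$.
Each pair of vertices is an edge with probability $p$, and each edge receives a
uniformly random color from a palette of $c$ colors, all choices being
independent. A subgraph is \emph{rainbow} if its edges have pairwise different
colors. We ask when $G\sim\mathcal G_c(n,p)$ has a rainbow Hamilton cycle with
high probability (w.h.p.), that is, with probability tending to $1$ as
$n\to\infty$.

Two conditions are necessary. We need $c\ge n$, and we need
$p=\frac{\log n+\log\log n+\omega(1)}{n}$ to rule out vertices of degree less
than two. Cooper and Frieze \cite{CF} came within a constant factor of both
bounds, and Frieze and Loh \cite{FL} within a factor $1+o(1)$. Bal and Frieze
\cite{BF} and Ferber \cite{Fer} showed that exactly $n$ colors suffice when
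$p\ge K\log n/n$ for a large constant $K$. The general results on rainbow
thresholds \cite{BFM} and the recent work on pseudorandom host graphs
\cite{AHPT} also lose at least a constant factor in $p$. The optimal edge
probability was reached by Ferber and Krivelevich \cite[Theorem 1.1]{FK}.

\begin{theorem}\label{main}
Fix $\eps>0$. If $c=(1+\eps)n$ and $p=\frac{\log n+\log\log n+\omega(1)}{n}$,
then w.h.p.\ there is a rainbow Hamilton cycle in $G\sim\mathcal G_c(n,p)$.
\end{theorem}

As far as we know, theirs is the only proof of this statement so far. We give a
simpler one that keeps their outline: cover most of the vertices by a rainbow
path, place a sparse rainbow expander on the rest, and complete the cycle by
adding boosters. Most of the work in \cite{FK} goes into the expander. There the
vertices of low degree are treated first, and the Local Lemma supplies a reserve
of vertices and colors that serves every other vertex. A second application of
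the Local Lemma finds a rainbow expander inside the reserve, and the
Aharoni--Haxell theorem \cite{AH} attaches to it the vertices missed by the path.

We instead fix the reserve before looking at the graph, and accept that it fails
to serve some vertices. The main observation (Lemma~\ref{cherries}) is that these
vertices are so few that, after one vertex $v$ is deleted, everything they touch
can be forbidden to $v$ at a cost of $o(1)$ in its expected degree. Such a loss
does not affect the threshold. Hence each of them can take two edges without any
coordination, and the choices never collide. Vertices of low degree need no
separate treatment. The rest of the expander, inside and outside the reserve,
then comes from one application of Hall's theorem. Finally, the long path is
represented by a single vertex of degree two, so the usual form of P\'osa's lemma
is enough.

The other ingredients are known. The depth-first search in Lemma~\ref{path} is
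due to Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}, and was adapted to colors
in \cite{FK}. Keeping a bounded number of random edges at each vertex, and
finding boosters by a union bound over sparse subgraphs, are standard techniques;
see \cite{Kri} and \cite{FK}. For earlier uses of matching arguments between
vertices and colors, see \cite{CF,FKMS}. No result of \cite{FK} is used below.

\medskip
{\bf Notation.} Vertices and colors are regarded as different objects. We write
$\chi(e)$ for the color of an edge $e$, and $\chi(F)$ for the set of colors on a
subgraph $F$. For a set $X$ of vertices of a graph $H$, the set $N_H(X)$ consists
of the vertices outside $X$ with a neighbor in $X$. A \emph{cherry} is a path
with two edges; its middle vertex is its \emph{center} and its ends are its
\emph{leaves}. Logarithms are natural, $n$ is large, implied constants may depend
on $\eps$, and rounding is ignored.

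\section{Tools}

Throughout, $\eps$, $c$, $p$ and $G$ are as in Theorem~\ref{main}. The property
in question is increasing, so we may assume that $p\le 2\log n/n$. Put
$$\delta=\frac{\min\{\eps,1\}}{1000},\qquad \beta=\frac{\delta\eps}{32(1+\eps)}.$$
Let $D\ge 2/\beta$ be an integer that is sufficiently large in terms of $\eps$,
and let $\gamma>0$ be sufficiently small in terms of $\eps$ and $D$. Both are
constants, and the requirements on them appear in the proof of Lemma~\ref{lists}.

\subsection{Probabilistic and combinatorial tools}

We use two standard tail bounds (see \cite{JLR}). If $\xi$ is a sum of
independent indicator variables with mean $\mu$, and $t$ is a positive integer,
then
\begin{equation}\label{tails}
\Pr[\xi\le\mu/2]\le e^{-\mu/8}\qquad\text{and}\qquad
\Pr[\xi\ge t]\le \frac{\mu^t}{t!}\le\left(\frac{e\mu}{t}\right)^t .
\end{equation}
The next statement is Hall's marriage theorem applied to $d$ copies of each set.

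\begin{lemma}[Hall]\label{hall}
Let $(S_v)_{v\in A}$ be a finite family of finite sets and let $d$ be a positive
integer. If $\left|\bigcup_{v\in X}S_v\right|\ge d|X|$ for all $X\subseteq A$,
then there are pairwise disjoint sets $S'_v\subseteq S_v$, each of size $d$.
\end{lemma}

A graph $H$ is a \emph{$(k,2)$-expander} if $|N_H(X)|\ge 2|X|$ whenever
$|X|\le k$. We use P\'osa's lemma \cite{Posa} in the following form, which is
proved in \cite[Section 2.3]{Kri}.

\begin{lemma}[P\'osa]\label{posa}
Let $k\ge1$ and let $H$ be a $(k,2)$-expander whose longest path has $h$ edges.
If $H$ has no cycle of length $h+1$, then there are at least $k^2/2$ non-edges of
$H$ such that adding any one of them creates a cycle of length $h+1$.
\end{lemma}

\subsection{Properties of $\mathcal G_c(n,p)$}

Before exposing $G$, fix a set $R$ of $\eps n/2$ colors and three disjoint vertex
sets $W_0,W_1,W_2$ of size $\delta n$ each, with union $W$. Let $W(v)=W_{i+1}$
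for $v\in W_i$, with indices modulo $3$, and let $W(v)=W_0$ for $v\notin W$.

\begin{definition}
A vertex $v$ \emph{owns} an edge $vw$ of $G$ if $w\in W(v)$ and $\chi(vw)\in R$.
In this case $w$ is the \emph{head} of the edge. Let $B$ be the set of vertices
that own fewer than $2D$ edges.
\end{definition}

We never have both $w\in W(v)$ and $v\in W(w)$. Thus an edge has at most one
owner, and the sets of edges owned by different vertices are independent.

\begin{lemma}\label{basic}
W.h.p.\ the following hold.
\begin{enumerate}[$(P1)$]
\item Every degree is at most $10\log n$.
\item No vertex lies in three edges of the same color.
\item At most $n^{1-\beta}/(21\log n)$ vertices own at most $2D$ edges. In
particular, $|B|=o(n)$.
\item For all disjoint $S,T\subseteq V$ of size at least $\delta n$, and every
set $Q$ of at least $\eps n/4$ colors, some edge between $S$ and $T$ has its
color in $Q$.
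\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{tails}, $(P1)$ fails with probability at most
$n(e/5)^{10\log n}=o(1)$. The expected number of triples of edges violating
$(P2)$ is at most $n^4p^3/c^2=o(1)$.

The number of edges owned by a given vertex is binomial with mean
$\delta np|R|/c\ge16\beta\log n$. By \eqref{tails}, it is at most $2D$ with
probability at most $n^{-2\beta}$. Markov's inequality gives $(P3)$.

A given triple $(S,T,Q)$ violates $(P4)$ with probability
$(1-p|Q|/c)^{|S||T|}=e^{-\Omega(n\log n)}$, and there are at most
$4^n2^c=e^{O(n)}$ triples.
\end{proof}

\subsection{Finding rainbow cherries}

The next lemma covers $B$ while barely disturbing the other vertices. It is the
only place where we need more than $p\ge\log n/n$.

\begin{lemma}\label{cherries}
W.h.p.\ $G$ has a rainbow subgraph $F$ consisting of vertex-disjoint cherries
whose centers are the vertices of $B$, with the following property. For every
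$v\notin B$, all but at most $D$ of the edges $vw$ of $G$ satisfy
\begin{equation}\label{clean}
w\notin V(F)\qquad\text{and}\qquad\chi(vw)\notin\chi(F).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in V$, let $B_v$ be the set of vertices $u\ne v$ that own fewer than $2D$
edges of $G-v$. Note that $B\setminus\{v\}\subseteq B_v$. Let $Z_v$ consist of
$B_v$ together with the endpoints and the colors of all edges of $G-v$ that touch
$B_v$. The set $Z_v$ is determined by the colored graph $G-v$, so it is
independent of the edges at $v$ and their colors. Every vertex of $B_v$ owns at
most $2D$ edges of $G$. Therefore $(P1)$ and $(P3)$ imply that w.h.p.\
$|Z_v|\le n^{1-\beta}$ for all $v$.

Call an edge $vw$ \emph{blocked at $v$} if $w\in Z_v$ or $\chi(vw)\in Z_v$, and
\emph{free at $v$} otherwise. We claim that w.h.p.\ every vertex $v$ satisfies:
\begin{enumerate}[$(i)$]
\item fewer than $D$ edges are blocked at $v$, and
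\item two edges of different colors are free at $v$.
\end{enumerate}
Fix $v$ and condition on any outcome of $G-v$ with $|Z_v|\le n^{1-\beta}$. It
suffices to show that $(i)$ and $(ii)$ fail with conditional probability
$o(1/n)$, uniformly in the outcome.

The number of blocked edges is a sum of independent indicators with mean
$$\mu\le p|Z_v\cap V|+np\cdot\frac{|Z_v\setminus V|}{c}\le p|Z_v|
\le 2n^{-\beta}\log n.$$
Since $D\ge2/\beta$, property $(i)$ fails with probability at most
$\mu^D=o(1/n)$. The number $\xi$ of free edges has a distribution $\Bin(N,q)$
with $q\le p$ and $Nq=(n-1)p-\mu=np-o(1)$. Hence
$$\Pr[\xi\le1]\le(1+Nq)(1-q)^{N-1}=O\left(e^{-np}\log n\right)=o(1/n),$$
and likewise $\Pr[\xi=2]=O(e^{-np}\log^2n)=o(1)$. Given $\xi$, the colors of the
free edges are independent and uniform in a set of at least $n$ colors. So $(ii)$
fails with probability at most
$$\Pr[\xi\le1]+\frac{\Pr[\xi=2]}{n}+\frac1{n^2}=o(1/n).$$
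This proves the claim.

Now assume $(i)$, $(ii)$ and $(P2)$. For each $u\in B$, choose any two edges of
different colors that are free at $u$. They form a cherry with center $u$, whose
leaves lie outside $B$ because $B\setminus\{u\}\subseteq Z_u$. Let $F$ be the
union of these cherries. Every edge of $F$ touches $B$, so for every vertex $v$,
\begin{equation}\label{key}
\text{each edge of $F$ not containing $v$ has its endpoints and its color in $Z_v$.}
\end{equation}
If $u,u'\in B$ are distinct, then the cherry of $u'$ does not contain $u$, so its
vertices and colors lie in $Z_u$. The cherry of $u$ avoids $Z_u$. Thus the
cherries are vertex-disjoint and $F$ is rainbow.

Finally, let $v\notin B$. At most one edge $uv$ of $F$ contains $v$, and if it
exists then $u\in B\subseteq Z_v$, so it is blocked at $v$. By \eqref{key}, the
set $Z_v$ contains $V(F)\setminus\{v\}$ and all colors of $F$ except possibly
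$\chi(uv)$. Hence an edge that is free at $v$ satisfies \eqref{clean} unless it
has the color of $uv$, and by $(P2)$ there is at most one such free edge.
Together with $(i)$, this gives at most $D$ exceptions.
\end{proof}

\subsection{Expansion properties of random lists}

Each vertex $v\notin B$ chooses, independently and uniformly at random, a
\emph{list} $L(v)$ of $2D$ of the edges that it owns. From now on, probabilities
refer to $G$ and the lists together.

\begin{lemma}\label{lists}
W.h.p.\ the following hold for every $X\subseteq V\setminus B$.
\begin{enumerate}[$(a)$]
\item If $|X|\le6\delta n$ and any $D$ edges are taken from each list $L(v)$,
$v\in X$, then these edges have at least $5|X|$ different colors.
\item If $|X|\le\gamma n$ and any $5$ edges are taken from each list $L(v)$,
$v\in X$, then these edges have at least $3|X|$ different heads.
\end{enumerate}
\end{lemma}

\begin{proof}
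Condition on the number of edges owned by each vertex; this determines $B$. The
lists are then independent. By symmetry, the heads of $L(v)$ form a uniformly
random $2D$-subset of $W(v)$, and its colors are independent and uniform in $R$.

If $(a)$ fails for a set $X$ of size $s$, then for some $Q\subseteq R$ of size
$5s$, every $v\in X$ has $D$ list edges with colors in $Q$. Put
$x=5s/|R|=10s/(\eps n)$, and note that $x\le60\delta/\eps<1/8$. The probability
that such $X$ and $Q$ exist is at most
$$\binom ns\binom{|R|}{5s}\left[\binom{2D}{D}x^D\right]^s
\le\left[\frac{10e}{\eps x}\left(\frac ex\right)^5(4x)^D\right]^s
\le\left[\frac{10e^6}{\eps}\,2^{21-D}x\right]^s\le x^s.$$
Here we used $(4x)^D\le(4x)^7\,2^{7-D}$ and took $D$ large.

If $(b)$ fails for a set $X$ of size $s$, then for some $Y\subseteq V$ of size
$3s$, every $v\in X$ has $5$ list edges with heads in $Y$. The probability that
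such $X$ and $Y$ exist is at most
$$\binom ns\binom n{3s}\left[\binom{2D}5\left(\frac{3s}{\delta n}\right)^5\right]^s
\le\left(\frac{Ks}{n}\right)^s,\qquad\text{where }K=e^4(6D/\delta)^5.$$
Take $\gamma=1/(2K)$. In its range of $s$, each of the two bounds is at most
$2^{-s}$, and for fixed $s\ge 1$ each tends to $0$. So their sums over $s$ are
$o(1)$.
\end{proof}

\subsection{Finding a long rainbow path}

\begin{lemma}\label{path}
Assume $(P4)$. For every $V'\subseteq V$ and every set $C$ of at least
$(1+\eps/4)n$ colors, $G[V']$ has a rainbow path with colors in $C$ that misses
at most $2\delta n$ vertices of $V'$.
\end{lemma}

\begin{proof}
We maintain a partition of $V'$ into a set $S$ of discarded vertices, a path $P$,
and a set $T$ of unvisited vertices. Initially $T=V'$. While $|T|>|S|$, repeat
the following step. If $P$ is empty, move a vertex from $T$ to $P$. Otherwise let
$v$ be the last vertex of $P$. If some edge from $v$ to $T$ has a color in $C$
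that was not used in any earlier step, use this edge to extend $P$. If there is
no such edge, move $v$ from $P$ to $S$.

Each step lowers $|T|-|S|$ by one, so we stop with $|S|=|T|$ and a rainbow path
$P$. At most $n$ colors are ever used, since each extension removes a vertex from
$T$. So the set $Q$ of colors of $C$ that were never used has size at least
$\eps n/4$. When a vertex was discarded, it had no edge to $T$ with a color in
$Q$, and $T$ only shrinks. By $(P4)$ we get $|S|=|T|<\delta n$.
\end{proof}

\subsection{Boosters}

Call a non-edge of a graph $H$ a \emph{booster} if adding it increases the length
of a longest path or the length of a longest cycle. Both lengths are at most
$|V(H)|$, so at most $2|V(H)|$ boosters can be added in succession.

\begin{lemma}\label{many}
For $k\ge1$, every non-Hamiltonian $(k,2)$-expander $H$ has at least $k^2/2$
boosters.
\end{lemma}

\begin{proof}
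Let a longest path have $h$ edges, so that no cycle is longer than $h+1$. If
there is no cycle of length $h+1$, apply Lemma~\ref{posa}. Otherwise let $X$ be
the vertex set of such a cycle. Then $X\ne V(H)$, and any edge between $X$ and
its complement would create a longer path. So $H$ has no such edges, and by
expansion both sets have more than $k$ vertices. All pairs between them are
boosters.
\end{proof}

\begin{lemma}\label{boost}
W.h.p.\ the following holds. Let $H$ be a non-Hamiltonian $(\gamma n,2)$-expander
with $V(H)\subseteq V$ and at most $n$ edges, and let $z$ be a vertex of degree
$2$ in $H$ such that $H-z\subseteq G$. Then for every set $Q$ of at least
$\eps n/4$ colors, some booster of $H$ not containing $z$ is an edge of $G$ with
color in $Q$.
\end{lemma}

\begin{proof}
Fix an uncolored graph $H$, a vertex $z$ and a set $Q$ of this kind, and
condition on the event $H-z\subseteq G$. By Lemma~\ref{many}, at least
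$\gamma^2n^2/2-n$ boosters avoid $z$. They are non-edges of $H$, so each is an
edge of $G$ with color in $Q$ with probability $p|Q|/c$, independently. The
probability that none of them is such an edge is $e^{-\Omega(n\log n)}$.

There are at most $2^nn^32^c=e^{O(n)}$ choices for $V(H)$, for $z$ and its two
neighbors, and for $Q$. Summing $\Pr[H-z\subseteq G]$ over the possible edge sets
of $H-z$ gives at most
$$\sum_{i\le n}\frac{(n^2p)^i}{i!}\le(np)^n\sum_{i\le n}\frac{n^i}{i!}
\le(enp)^n=e^{O(n\log\log n)}.$$
The product of these three quantities is $o(1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Fix an outcome of $G$ and the lists for which the conclusions of Lemmas
\ref{basic}, \ref{cherries}, \ref{lists} and \ref{boost} hold, and let $F$ be
given by Lemma~\ref{cherries}. The rest of the argument is deterministic.

\medskip
{\bf The path.} As $|\chi(F)|=2|B|=o(n)$, at least $(1+\eps/4)n$ colors lie
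outside $R\cup\chi(F)$. By Lemma~\ref{path}, there is a rainbow path $P$ in these
colors that avoids $W\cup V(F)$ and misses at most $2\delta n$ other vertices.
Let $a,b$ be its ends and let $z$ be any of its interior vertices. Put
$$U=(V\setminus V(P))\cup\{a,z,b\}\qquad\text{and}\qquad
A=U\setminus(B\cup\{z\}).$$
Then $|U|\le5\delta n+3|B|+3\le6\delta n$. Let $F'$ be $F$ together with an
auxiliary uncolored cherry $azb$, which stands for $P$ and need not lie in $G$.
Thus $F'$ consists of vertex-disjoint cherries, and its set of centers is
$U\setminus A$.

\medskip
{\bf The expander.} For $v\in A$, at least $D$ of the $2D$ edges of $L(v)$
satisfy \eqref{clean}. Let $S_v$ be the set of colors of these edges. By
Lemma~\ref{lists}$(a)$, we have $\left|\bigcup_{v\in X}S_v\right|\ge5|X|$ for all
$X\subseteq A$. By Lemma~\ref{hall}, we can therefore select five edges of $L(v)$
satisfying \eqref{clean} for each $v\in A$, so that all the selected edges have
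different colors. Their colors lie in $R\setminus\chi(F)$. Their heads lie in
$W\setminus V(F)$, which is a subset of $U$ disjoint from $V(F')$.

Let $H$ be the graph on $U$ formed by $F'$ and the selected edges. It has at most
$5|U|$ edges, and
\begin{equation}\label{inv}
d_H(z)=2,\qquad\text{and}\qquad (H-z)\cup P\text{ is a rainbow subgraph of }G.
\end{equation}
We check that $H$ is a $(\gamma n,2)$-expander. Let $X\subseteq U$ with
$|X|\le\gamma n$. The set $X\cup N_H(X)$ contains the $3|X\setminus A|$ vertices
of the cherries of $F'$ centered in $X\setminus A$. It also contains the heads of
the edges selected for $X\cap A$. These lie outside $V(F')$, and by
Lemma~\ref{lists}$(b)$ there are at least $3|X\cap A|$ of them. Hence
$|X\cup N_H(X)|\ge3|X|$, as required.

\medskip
{\bf The cycle.} As long as $H$ is not Hamiltonian, add to it a booster that does
not contain $z$ and is an edge of $G$ whose color does not yet appear on
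$(H-z)\cup P$. This preserves \eqref{inv} and the expansion of $H$. At most
$2|U|$ boosters can be added, so $H$ never has more than
$7|U|\le42\delta n\le\min\{n,\eps n/2\}$ edges. Since $P$ has fewer than $n$
edges, at least $\eps n/2$ colors are unused at all times. So Lemma~\ref{boost}
always provides the next booster, and the process ends with $H$ Hamiltonian.

By \eqref{inv}, a Hamilton cycle of $H$ contains the path $azb$. Replacing this
path by $P$ gives a Hamilton cycle of $G$ inside the rainbow graph
$(H-z)\cup P$.
\end{proof}

\end{document}
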